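# A short proof of the fourth-moment–influence bound for Rademacher chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Döbler and Krokowski bounded the Wasserstein and Kolmogorov distances between a Rademacher chaos and the normal law in terms of its fourth cumulant and maximal influence. We prove both bounds at once, with smaller constants, from three short lemmas on a finite product space. The main new step uses the Stroock–Varopoulos inequality, here a single application of Cauchy–Schwarz, in place of the second-order estimates previously used for the Kolmogorov distance. The only results quoted in the proof are the textbook bounds on solutions of Stein's equation. The same argument proves the quantitative de Jong theorem with explicit constants.

## 1. Results and earlier proofs

Let $X_1,X_2,\dots$ be independent $\{-1,1\}$-valued random variables with $P(X_k=1)=p_k\in(0,1)$, and put $Y_k=(X_k-EX_k)/\sqrt{\operatorname{Var}X_k}$. For a tuple $\mathbf i=(i_1,\dots,i_r)$ write $Y_{\mathbf i}=Y_{i_1}\cdots Y_{i_r}$.

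Fix $m\ge1$. Let $f\in\ell^2(\mathbb N^m)$ be symmetric, vanish whenever two arguments coincide, and satisfy $m!\|f\|^2=1$. Set

$$F=\sum_{\mathbf i\in\mathbb N^m}f(\mathbf i)Y_{\mathbf i},\qquad \operatorname{Inf}_k(f)=\sum_{i_2<\dots<i_m}f(k,i_2,\dots,i_m)^2 .$$

Then $EF=0$ and $EF^2=1$. We abbreviate

$$\kappa=EF^4-3,\qquad \tau=\sup_k\operatorname{Inf}_k(f),\qquad \alpha=1-\frac1{2m}.$$

Let $N$ be standard normal. The Wasserstein distance $d_W$ is the supremum of $|E\psi(F)-E\psi(N)|$ over 1-Lipschitz functions $\psi$. The Kolmogorov distance $d_K$ is the same supremum over $\psi=\mathbf 1_{(-\infty,z]}$, $z\in\mathbb R$.

**Theorem A** (Döbler–Krokowski [DK, Theorem 1.1]). *With $\beta=\|F\|_4(1+\|F\|_4)$,*

$$d_W\le C_1\sqrt{|\kappa|}+C_2\sqrt\tau,\qquad d_K\le (K_1+K_2\beta)\sqrt{|\kappa|}+(K_3+K_4\beta)\sqrt\tau .$$

*Here, with $\gamma_m=2(2m-1)!\sum_{r=1}^m r!\binom mr^2$,*

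$$\begin{aligned}
C_1&=\sqrt{2/\pi}\,\alpha+\sqrt{6\alpha-2}, & C_2&=\big(\sqrt{2/\pi}\,\alpha+\sqrt{6\alpha}\big)\sqrt{\gamma_m},\\
K_1&=\alpha+\sqrt{(8m-7/m)(6\alpha-2)}, & K_3&=\big(\alpha+\sqrt{(8m-7/m)\,6\alpha}\big)\sqrt{\gamma_m},\\
K_2&=\tfrac12\sqrt{6\alpha-2}, & K_4&=\tfrac12\sqrt{6\alpha\gamma_m}.
\end{aligned}$$

We prove one inequality that contains both bounds. Put

$$I_k=(m!)^2\operatorname{Inf}_k(f)=m\cdot m!\,\|f(k,\cdot)\|^2,\qquad \eta=\binom{2m}{m}\sum_kI_k^2 .$$

**Theorem 1.** *If $EF^4<\infty$, then both radicands below are nonnegative and*

$$\max\{d_W,d_K\}\le \sqrt{\tfrac2\pi}\;\alpha\sqrt{\kappa+\eta}+\sqrt{\tfrac23}\,\sqrt{(6\alpha-2)\kappa+6\alpha\eta}. \tag{1}$$

*In particular, $\max\{d_W,d_K\}\le3\sqrt{|\kappa|+\eta}$.*

**Theorem 1 implies Theorem A.** If $EF^4=\infty$ there is nothing to prove. Otherwise, since $\sum_kI_k=m$,

$$\eta\le m\,(2m)!\,\tau\le\gamma_m\tau,$$

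because $m\,(2m)!$ is the term $r=1$ of $\gamma_m$. So the right side of (1) is at most $C_1\sqrt{|\kappa|}+C_2\sqrt\tau$. Also $C_1\le K_1$ and $C_2\le K_3$, since $8m-7/m\ge1$. Theorem A follows, even with $K_2$ and $K_4$ replaced by $0$.

### Earlier proofs

The original proof [DK] uses discrete Malliavin calculus and a separate Stein argument for each distance. Zheng [Z] gave a shorter proof of the Wasserstein bound by exchangeable pairs. Eichelsbacher, Rednoß, Thäle and Zheng [ERTZ] simplified the Kolmogorov bound within the Malliavin framework, using a monotonicity argument of Shao and Zhang [SZ].

The most elementary earlier route to both bounds that I know goes through de Jong's theorem [dJ] on degenerate $U$-statistics. Döbler and Peccati [DP] proved its Wasserstein version. Döbler [D1] combined their lemmas with [SZ] to obtain

$$d_K\le 11.9\sqrt{|\kappa|}+(3.5+10.8\sqrt{c_m})\max_k\sqrt{I_k}, \tag{2}$$

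where $c_m$ is a combinatorial constant from [DP]. He recently extended both bounds to infinite sequences [D2].

### What is new

1. **The Kolmogorov remainder takes two applications of Cauchy–Schwarz (Lemma 2).** This remainder, a sum of signed squares of increments, is the laborious part of the earlier proofs. In [DK, Lemma 3.7] it requires the Skorohod isometry, a product rule, and two moment inequalities applied to every derivative of $F$. In [D1] it requires a covariance expansion, a symmetrization identity for pairs of coordinates, a Taylor bound, and estimates for two sums of second-order differences. We replace all of this by the observation that the Stroock–Varopoulos inequality bounds the energy of the signed square of an eigenfunction directly by its fourth moment.

2. **One Stein estimate covers both distances (Lemma 1).** There is no separate Wasserstein remainder to control.

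3. **The count of overlap patterns becomes a union bound (Lemma 3).** The resulting proof works for arbitrary independent variables. It therefore also proves the quantitative de Jong theorem without the lemmas of [DP], and lowers the constant $11.9$ in (2) to $2.44$ (Section 3).

The other ideas are known, and we prove them in the form needed. Resampling one coordinate is Stein's exchangeable pair [S], used as in [DP]. The monotonicity argument in Lemma 1 is from [SZ]. The fact that increments of $F$ are again homogeneous is used in [DK, D1]. The sum of squares in Lemma 3 goes back to Nualart and Peccati [NP]. The spectral step in Section 2.5 follows [L, ACP, DK].

## 2. Proof of Theorem 1

### 2.1 Set-up

It suffices to treat finitely supported $f$. Indeed, $F_n=E[F\mid X_1,\dots,X_n]$ has kernel $f\mathbf 1_{[n]^m}$, where $[n]=\{1,\dots,n\}$. We have $s_n=\|F_n\|_2\to1$ and $F_n/s_n\to F$ in $L^2$. The fourth moment of $F_n/s_n$ is at most $s_n^{-4}EF^4$ by Jensen's inequality, and its value of $\eta$ is at most $s_n^{-4}\eta$. The right side of (1) is continuous and increasing in $\kappa$ and $\eta$, so (1) passes to the limit. For $d_K$, pass to the limit at continuity points of the distribution function of $F$, then use right-continuity.

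So let $X=(X_1,\dots,X_n)$. The products $Y_S=\prod_{k\in S}Y_k$, $S\subseteq[n]$, form an orthonormal basis of the functions of $X$. For $G=\sum_S\widehat G(S)Y_S$ put

$$LG=\sum_S|S|\,\widehat G(S)Y_S=\sum_k(G-E_kG),$$

where $E_k$ averages over $X_k$. Call $G$ *homogeneous of degree $d$* if $LG=dG$. Thus $F$ is homogeneous of degree $m$.

Let $X'$ be an independent copy of $X$. Write $G^{(k)}$ for $G$ with $X_k$ replaced by $X_k'$, and $\Delta_kG=G-G^{(k)}$. Then $LG=\sum_kE[\Delta_kG\mid X]$. Swapping $X_k$ and $X'_k$ preserves the law of $(X,X')$ and interchanges $G$ and $G^{(k)}$. Hence

$$\tfrac12\sum_kE[\Delta_kG\,\Delta_kH]=\sum_kE[G\,\Delta_kH]=E[G\,LH]. \tag{3}$$

Put $\theta(x)=x|x|$ and

$$\Gamma=\frac1{2m}\sum_kE[(\Delta_kF)^2\mid X],\qquad U=\frac1{2m}\sum_k\theta(\Delta_kF).$$

Then $E\Gamma=1$ by (3), and $EU=0$ by the swap. Let $\nu$ be the positive measure $\frac1{2m}\sum_k\operatorname{Law}(F,F^{(k)})$ on $\mathbb R^2$. For every function $\phi$,

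$$\begin{aligned}
\int(x-y)\big(\phi(x)-\phi(y)\big)\,d\nu&=E[F\phi(F)],\\
\int(x-y)^2\,\frac{\phi(x)+\phi(y)}2\,d\nu&=E[\Gamma\phi(F)],\\
\int\theta(x-y)\,\frac{\phi(x)-\phi(y)}2\,d\nu&=E[U\phi(F)].
\end{aligned}\tag{4}$$

The first identity is (3) with $LF=mF$. The other two hold because $\nu$ is symmetric in $x$ and $y$.

### 2.2 Stein's method

**Lemma 1.** $\max\{d_W,d_K\}\le\sqrt{2/\pi}\,\|\Gamma-1\|_2+\|U\|_2$.

*Proof.* For a test function $\psi$, let $g$ be the bounded, absolutely continuous solution of

$$g'(x)-xg(x)=\psi(x)-E\psi(N).$$

At a jump of $\psi$, this equation defines $g'$. We use the following standard facts [CGS, Lemmas 2.3 and 2.4].

- **(W)** If $\psi$ is 1-Lipschitz, then $|g'|\le\sqrt{2/\pi}$ and $g'$ is 2-Lipschitz.
- **(K)** If $\psi=\mathbf 1_{(-\infty,z]}$, then $xg(x)$ is nondecreasing, with oscillation (supremum minus infimum) at most $1$.

Put $h(x)=x$ in case (W), and $h(x)=xg(x)+\mathbf 1_{\{x>z\}}$ in case (K). We claim that in both cases $\operatorname{Var}g'(F)\le2/\pi$, $\operatorname{Var}h(F)\le1$, and

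$$\Big|\int_y^x\big(2g'(t)-g'(x)-g'(y)\big)\,dt\Big|\le(x-y)\big(h(x)-h(y)\big)\qquad(y<x). \tag{5}$$

In case (W) the variance bounds are clear. The integral in (5) equals $\int_y^x(x+y-2t)g''(t)\,dt$, whose modulus is at most $(x-y)^2$.

In case (K), $h$ is the sum of two nondecreasing functions of oscillation at most $1$, and $g'$ is their difference plus a constant. So $g'$ and $h$ have oscillations at most $1$ and $2$, and the variances are at most $1/4$ and $1$. Moreover, the integrand in (5) has modulus at most $(h(x)-h(t))+(h(t)-h(y))$. This proves the claim.

Multiplying (5) by $(x-y)/2$ gives

$$\Big|(x-y)\big(g(x)-g(y)\big)-(x-y)^2\,\frac{g'(x)+g'(y)}2\Big|\le\theta(x-y)\,\frac{h(x)-h(y)}2 .$$

Both sides are symmetric, so this holds for all $x,y$. Integrating against $\nu$ and using (4), we get $|E[Fg(F)]-E[\Gamma g'(F)]|\le E[Uh(F)]$. Therefore

$$|E\psi(F)-E\psi(N)|=|E[g'(F)-Fg(F)]|\le|E[(1-\Gamma)g'(F)]|+E[Uh(F)].$$

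Since $1-\Gamma$ and $U$ are centered, Cauchy–Schwarz and the two variance bounds finish the proof. ∎

### 2.3 The remainder

**Lemma 2.** $\displaystyle EU^2\le\frac23\int(x-y)^4\,d\nu=\frac23\big(6E[\Gamma F^2]-2EF^4\big)$.

*Proof.* For real $a,b$, Cauchy–Schwarz gives

$$\big(\theta(a)-\theta(b)\big)^2=\Big(\int_b^a2|t|\,dt\Big)^2\le(a-b)\int_b^a4t^2\,dt=\tfrac43(a-b)(a^3-b^3).$$

This is the Stroock–Varopoulos inequality [St, V] with exponent $4$. By (3), every $G$ that is homogeneous of degree $m$ therefore satisfies

$$\sum_S|S|\,\widehat{\theta(G)}(S)^2=E[\theta(G)\,L\theta(G)]\le\tfrac43E[G^3LG]=\tfrac{4m}3EG^4. \tag{6}$$

We apply (6) to the Rademacher sequence $(X,X')$ of length $2n$, indexed by $1,\dots,n,1',\dots,n'$. As functions of this sequence, $F$ and $F^{(k)}$ are homogeneous of degree $m$. Hence so is $\Delta_kF$.

The function $u_k=\theta(\Delta_kF)$ changes sign when $X_k$ and $X_k'$ are swapped, so $\widehat{u_k}(S)=0$ unless $S$ contains $k$ or $k'$. For each $S$, then, at most $|S|$ of the numbers $\widehat{u_k}(S)$ are nonzero. By Cauchy–Schwarz and (6),

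$$4m^2EU^2=\sum_S\Big(\sum_k\widehat{u_k}(S)\Big)^2\le\sum_k\sum_S|S|\,\widehat{u_k}(S)^2\le\frac{4m}3\sum_kE(\Delta_kF)^4 .$$

Since $\sum_kE(\Delta_kF)^4=2m\int(x-y)^4d\nu$, this is the stated inequality. The equality follows from (4) and

$$(x-y)^4=3(x-y)^2(x^2+y^2)-2(x-y)(x^3-y^3).\qquad∎$$

### 2.4 The square of $F$

**Lemma 3.** *We have $F^2=1+M+T$, where $T$ is homogeneous of degree $2m$, $M$ is a linear combination of the $Y_S$ with $0<|S|<2m$, and $EM^2\le\kappa+\eta$.*

*Proof.* For $\mathbf i\in[n]^{2m}$ put $w(\mathbf i)=f(i_1,\dots,i_m)f(i_{m+1},\dots,i_{2m})$, so that $F^2=\sum_{\mathbf i}w(\mathbf i)Y_{\mathbf i}$. Let $D$ be the set of tuples with distinct entries, and let $T=\sum_{\mathbf i\in D}w(\mathbf i)Y_{\mathbf i}$.

Every other term of $F^2$ depends on fewer than $2m$ coordinates, and $EF^2=1$. This gives the decomposition. By orthogonality, $EM^2=\kappa+2-ET^2$, so it remains to show that $ET^2\ge2-\eta$.

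For $\mathbf i,\mathbf j\in D$, the expectation $E[Y_{\mathbf i}Y_{\mathbf j}]$ is $1$ if $\mathbf j$ is a rearrangement of $\mathbf i$, and $0$ otherwise. Let $\sigma$ range over the permutations of the $2m$ positions. Then

$$ET^2=\sum_\sigma\sum_{\mathbf i\in D}w(\mathbf i)w(\sigma\mathbf i)\ \ge\ \sum_\sigma\sum_{\mathbf i\in[n]^{2m}}w(\mathbf i)w(\sigma\mathbf i)-(2m)!\sum_{\mathbf i\notin D}w(\mathbf i)^2, \tag{7}$$

by Cauchy–Schwarz on the permutation-invariant set $D^c$.

*The first term on the right of (7) is at least $2$.* Fix $\sigma$. Sort the entries of $\mathbf i$ into four blocks $a,b,c,d$, according to which factor of $w(\mathbf i)$ and which factor of $w(\sigma\mathbf i)$ they enter. By the symmetry of $f$, the inner sum is

$$\sum_{a,b,c,d}f(a,b)f(c,d)\,f(a,c)f(b,d)=\sum_{a,d}\Big(\sum_bf(a,b)f(b,d)\Big)^2\ge0,$$

since $b$ and $c$ have the same length. For the $2(m!)^2$ permutations that preserve or exchange the two halves, the inner sum equals $\|f\|^4=(m!)^{-2}$.

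*The subtracted term is at most $\eta$.* If $\mathbf i\notin D$ and $w(\mathbf i)\ne0$, then an entry of the first half equals an entry of the second half. There are $m^2$ such pairs of positions, so

$$(2m)!\sum_{\mathbf i\notin D}w(\mathbf i)^2\le(2m)!\,m^2\sum_k\|f(k,\cdot)\|^4=\eta.\qquad∎$$

### 2.5 Conclusion

Since $(\Delta_kF)^2=2F\Delta_kF-\Delta_k(F^2)$, $LF=mF$ and $LT=2mT$, we have

$$\Gamma=F^2-\frac{L(F^2)}{2m}=1+\Big(1-\frac L{2m}\Big)M .$$

The operator $1-L/(2m)$ multiplies each coefficient of $M$ by a number in $[0,\alpha]$. Lemma 3 and orthogonality therefore give

$$\|\Gamma-1\|_2\le\alpha\sqrt{\kappa+\eta},\qquad E[\Gamma F^2]\le1+\alpha(\kappa+\eta).$$

By Lemma 2, the second inequality yields

$$EU^2\le\tfrac23\big((6\alpha-2)\kappa+6\alpha\eta\big).$$

Inserting these bounds into Lemma 1 proves (1). This completes the proof of Theorem 1, and hence of Theorem A. ∎

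## 3. The same proof gives de Jong's theorem

This section is not needed for Theorem A.

**Theorem 2.** *Let $X_1,X_2,\dots$ be independent, with values in arbitrary measurable spaces. Let $F=\sum_{|S|=m}F_S$ in $L^2$, where $F_S$ is a function of $(X_k)_{k\in S}$ and $E_kF_S=0$ for all $k\in S$. Suppose that $EF^2=1$ and $EF^4<\infty$. Then (1) holds with $I_k=\sum_{S\ni k}EF_S^2$. In particular,*

$$\max\{d_W,d_K\}\le2.44\sqrt{|\kappa|}+2.8\sqrt{m\binom{2m}m\sup_kI_k}.$$

*Proof.* The variable $F$ is measurable with respect to a $\sigma$-field generated by countably many events, each lying in some $\sigma(X_k)$. Let $\mathcal G_n$ be generated by the first $n$ of these events. By independence,

$$E[F\mid\mathcal G_n]=\sum_SE[F_S\mid\mathcal G_n]$$

has the same form as $F$, in finitely many independent finite-valued variables. It converges to $F$ in $L^2$. By Jensen's inequality, its fourth moment and its influences $I_k$ are at most those of $F$. As in Section 2.1, we may thus assume that there are finitely many $X_k$, each taking finitely many values.

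For each $k$, choose an orthonormal basis $\{1\}\cup\{Y_i:i\in B_k\}$ of the functions of $X_k$, with disjoint index sets $B_k$. Call $k$ the *site* of $i\in B_k$. The products $Y_S$, over sets $S$ of indices with distinct sites, form an orthonormal basis, and $\sum_k(Y_S-E_kY_S)=|S|Y_S$. We can write $F=\sum_{\mathbf i}f(\mathbf i)Y_{\mathbf i}$, where $f$ is symmetric and vanishes whenever two sites coincide. Moreover,

$$m!\|f\|^2=1,\qquad I_k=m\cdot m!\sum_{i\in B_k}\|f(i,\cdot)\|^2.$$

Section 2 now applies with two changes of wording.

- In Lemma 2, "$S$ contains $k$ or $k'$" means that $S$ contains an index with one of these sites.
- In Lemma 3, "distinct" and "equal" entries refer to their sites, and $\|f(k,\cdot)\|^2$ becomes $\sum_{i\in B_k}\|f(i,\cdot)\|^2$.

This proves (1). The last assertion follows from $\alpha<1$ and $\sum_kI_k=m$. ∎

The numerical gain over the later literature concerns $d_K$. For $d_W$ alone, [DP] and [Z] have the slightly smaller coefficient $\sqrt{2/\pi}+4/3$ in place of $2.44$.
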